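\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
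\DeclareMathOperator{\Var}{Var}

\title[A short proof of one-site localization]
{A short proof of one-site localization for the\\ discrete-time parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna, Carmona and P\'etr\'elis proved that the endpoint of a discrete-time
polymer in a static Pareto potential concentrates almost surely on one site, and
they found the scaling limit of that site. We give a short, self-contained proof
of both statements, in every dimension and for every tail exponent. It does not
go through localization at two sites. Instead, an integration by parts in the
potential shows that two independent copies of the polymer spend nearly the same
time at each high site, which forces them to end at the same point.
\end{abstract}

\maketitle

\section{Introduction and results}

This note concerns a random walk $S$ which is rewarded, at each step, by the value
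of a random potential $\xi$ at its current position. The setting is that of
Caravenna, Carmona and P\'etr\'elis \cite{CCP}, and we begin by recalling it.
We write $|x|$ for the $\ell^1$ norm of $x\in\R^d$, where $d\ge1$, and $\cB_N$ for
the set of sites $x\in\Z^d$ with $|x|\le N$.

\subsection{The random walk}

Under the law $\p$, the process $S=\{S_k\}_{k\ge0}$ starts at the origin of $\Z^d$
and has i.i.d.\ increments with values in $\cB_1$. Our only assumption is that
\begin{equation*}
	\rho \,:=\, \min_{y\in\cB_1}\p(S_1=y) \,>\, 0\,.
\end{equation*}
In particular the walk is lazy, and it may have a drift.

\subsection{The random potential}

Fix $\alpha\in(0,\infty)$. Under the law $\bbP$, the variables
$\{\xi(x)\}_{x\in\Z^d}$ are independent, with
\begin{equation*}
	\bbP(\xi(x)>s) \,=\, s^{-\alpha} \qquad \text{for } s\ge1\,.
\end{equation*}
Their values are almost surely distinct, and we only consider such realizations.

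\subsection{The model}

For fixed $\xi$, the polymer measure of length $N\ge1$ is given by
\begin{equation*}
	\frac{\dd\bP_N}{\dd\p}(S) \,:=\, \frac{e^{H_N(S)}}{U_N}\,, \qquad
	H_N(S) \,:=\, \sum_{i=1}^N\xi(S_i)\,, \qquad
	U_N \,:=\, \e\big[e^{H_N(S)}\big]\,.
\end{equation*}
The dependence on $\xi$ is left implicit. We set $p_N(x):=\bP_N(S_N=x)$ and let
$\rw_N\in\cB_N$ be a point where $p_N$ is largest (the first one in lexicographic
order, in case of a tie).

\subsection{The main result}

In continuous time, and for $\alpha>d$, K\"onig, Lacoin, M\"orters and Sidorova
\cite{KLMS} showed that the mass of the parabolic Anderson model concentrates on two
sites almost surely, and on one site in probability; see \cite{KPSZ,S} for later
developments. In discrete time one site is enough even almost surely. This is the
main result of \cite{CCP} (Theorem~1.3 there), and it is the statement we prove.

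\begin{theorem}[One-site localization]\label{th:main}
For every $d\ge1$ and $\alpha>0$,
\begin{equation}\label{eq:1point}
	\lim_{N\to\infty}p_N(\rw_N) \,=\, 1\,, \qquad \bbP\text{-almost surely}\,.
\end{equation}
Moreover, with $c_\alpha:=\big(\int_{|y|\le1}(1-|y|)^\alpha\,\dd y\big)^{-1}$, we have
the convergence in law
\begin{equation}\label{eq:weak}
	\frac{\rw_N}{N} \,\Longrightarrow\, \rw\,, \qquad
	\bbP(\rw\in\dd y) \,=\, c_\alpha\,(1-|y|)^\alpha\,\ind_{\{|y|\le1\}}\,\dd y\,.
\end{equation}
\end{theorem}

The only earlier proof we know of is the one in \cite{CCP}, where it occupies
Sections~2--4 and Appendices~A and~B. It first localizes the polymer at two explicit
sites. This uses the order statistics of two fields up to logarithmic factors, and
almost sure bounds on their gaps. The two sites are then separated by a density
estimate for the difference of two restricted free energies, applied to all pairs of
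sites and all times in suitable blocks.

We never identify or compare candidate sites. Let
$\ell_N(x):=\sum_{i=1}^N\ind_{\{S_i=x\}}$ be the local time, and let $\Var_N$ denote
variance under $\bP_N$. One integration by parts gives
\begin{equation}\label{eq:var}
	\bbE\Bigg[\sum_{x\in\cB_N}\xi(x)\,\Var_N\big(\ell_N(x)\big)\Bigg] \,\le\, \alpha N\,.
\end{equation}
A polymer that hesitates between two endpoints makes this sum roughly as large as
$N^{2+d/\alpha}$. Hesitation therefore has probability at most about
$N^{-1-d/\alpha}$, which is summable in $N$. Three crude bounds on the potential
suffice to turn this into a proof.

\begin{remark}
Several ideas are taken from \cite{CCP}: the modified field \eqref{eq:psi}, the role
of the highest site visited, the fact that reaching $x$ uses up $|x|$ steps at
distinct sites, and the last-passage argument of our Section~\ref{sec:step2}.
Proposition~\ref{th:good} is a streamlined form of estimates from Sections~3 and~4.1
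of that paper, whose Section~4.2 also varies one value of the potential at a time.

The principle behind \eqref{eq:var}, that averaging over a random field controls the
thermal fluctuations of the conjugate observable, is classical for random field models
\cite{SVBO,C}. It can be seen as a positive temperature relative of the isolation
lemma \cite{MVV}. Measuring localization with two independent copies is standard for
directed polymers \cite{CH,CSY}. Our contribution is to use \eqref{eq:var} in place
of the two-site analysis. No result from these references is used in the proofs.
\end{remark}

\subsection{Organization of the paper}

The proof of Theorem~\ref{th:main} takes three short sections.
\begin{itemize}
\item Section~\ref{sec:env} contains the bounds on the potential and the proof of
\eqref{eq:var}.
\item Section~\ref{sec:peak} shows that a typical trajectory spends a long time at the
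highest site it visits, and ends there.
\item Section~\ref{sec:loc} deduces \eqref{eq:1point} and \eqref{eq:weak}.
\end{itemize}
Appendix~\ref{ap:two}, which the proof does not need, recovers the two-site theorem of
\cite{CCP} as a corollary. We do not revisit the finer description of the paths in
\cite[Theorem~1.7]{CCP}.

\section{Estimates for the environment}\label{sec:env}

``Eventually $\bbP$-a.s.'' means: for $\bbP$-almost every $\xi$ and all $N$ larger than
some $N_0(\xi)$. We fix once and for all the exponents
\begin{equation*}
	a:=\frac d\alpha\,, \qquad q:=\alpha+1\,, \qquad
	\delta:=\frac1{2q}\,, \qquad \eps:=\frac{\delta}{4q}\,,
\end{equation*}
which satisfy $2\alpha\eps<\delta$ and $4\eps<\delta<a/2$. The modified field and its
maximum are
\begin{equation}\label{eq:psi}
	\psi_N(x) \,:=\, \Big(1-\frac{|x|}{N}\Big)\,\xi(x) \quad (x\in\cB_N)\,, \qquad
	Z_N \,:=\, \max_{x\in\cB_N}\psi_N(x)\,.
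\end{equation}

\subsection{Large values of the field}

We call a site $x\in\cB_N$ \emph{high} if $\xi(x)\ge\frac12N^{a-\eps}$.

\begin{lemma}\label{th:env}
The following properties hold eventually $\bbP$-a.s.:
\begin{enumerate}
\item[(i)] $Z_N\ge N^{a-\eps}$;
\item[(ii)] $\big(\sum_{x\in\cB_N}\xi(x)^q\big)^{1/q}\le N^{a+\eps}$, and hence
$\xi\le N^{a+\eps}$ on $\cB_N$;
\item[(iii)] if $x,y\in\cB_N$, $x$ is high and $\xi(y)<\xi(x)$, then
$\xi(y)\le(1-N^{-\delta})\,\xi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that the probability that a given property fails for some $N\in[n,2n]$ is
$O(n^{-c})$, with $c>0$. The Borel--Cantelli lemma along $n=2^j$ then gives the result.

If (i) fails, then $\xi(x)<2(2n)^{a-\eps}$ at every site with $|x|\le n/2$. Since
$\alpha a=d$, this has probability at most $\exp(-c'n^{\alpha\eps})$ for some $c'>0$.

Choose $r\in(0,\alpha)$ with $r(a+\eps)>d$. As $r<q$, we have
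$(\sum\xi^q)^{1/q}\le(\sum\xi^r)^{1/r}$. So if (ii) fails, then
$\sum_{x\in\cB_{2n}}\xi(x)^r>n^{r(a+\eps)}$. Since $\bbE[\xi(0)^r]<\infty$, Markov's
inequality bounds the probability by $O(n^{d-r(a+\eps)})$.

If (iii) fails and $n$ is large, then two distinct sites $x,y\in\cB_{2n}$ satisfy
$\xi(y)\ge\frac14n^{a-\eps}$ and $\xi(y)\le\xi(x)\le(1+2n^{-\delta})\,\xi(y)$. Now
\begin{equation}\label{eq:window}
	\bbP\big(s\le\xi(x)\le(1+t)s\big) \,\le\, \alpha\,t\,s^{-\alpha}
	\qquad \text{for } s\ge1,\ t>0\,.
\end{equation}
Conditioning on $\xi(y)$ and summing over the pairs, we bound the probability by
$O(n^{2d}\,n^{-\delta}\,n^{-2\alpha(a-\eps)})=O(n^{2\alpha\eps-\delta})$.
\end{proof}

\subsection{Fluctuations of the local times}

\begin{lemma}\label{th:var}
Inequality \eqref{eq:var} holds for every $N\ge1$.
\end{lemma}

\begin{proof}
Fix $x\in\cB_N$, freeze the potential outside $x$, and let $f(s)\in[0,N]$ be the value
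of $\bE_N[\ell_N(x)]$ when $\xi(x)=s$. Since $H_N=\sum_y\xi(y)\,\ell_N(y)$,
differentiation gives $f'(s)=\Var_N(\ell_N(x))$. Integrating by parts,
\begin{equation*}
	\int_1^\infty s\,f'(s)\,\frac{\alpha\,\dd s}{s^{1+\alpha}}
	\,=\, \alpha\int_1^\infty f(s)\,\frac{\alpha\,\dd s}{s^{1+\alpha}} \,-\, \alpha f(1)\,.
\end{equation*}
Therefore $\bbE[\xi(x)\Var_N(\ell_N(x))]\le\alpha\,\bbE\,\bE_N[\ell_N(x)]$. We sum over
$x$ and use $\sum_x\ell_N(x)=N$.
\end{proof}

\section{Localization at the peak of a trajectory}\label{sec:peak}

The \emph{peak} of a trajectory is the site where $\xi$ is largest among
$S_1,\dots,S_N$. Set $\eta_N:=2N^{2\eps-\delta}$, so that $\eta_N\to0$. Let $\cG_N$ be
the set of trajectories whose peak $x$ satisfies $S_N=x$ and
\begin{equation}\label{eq:stay}
	\min\big\{\ell_N(x),\,N-|x|\big\}\;\xi(x) \,\ge\, (1-\eta_N)\,NZ_N\,.
\end{equation}

\begin{proposition}\label{th:good}
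We have $\bP_N(\cG_N)\to1$ as $N\to\infty$, $\bbP$-almost surely.
\end{proposition}

In the two steps of the proof, $\xi$ is fixed and $N$ is large enough for (i)--(iii) of
Lemma~\ref{th:env} to hold. We write $\theta:=N^{-\delta}$.

\subsection{Step 1: the peak is high and satisfies \eqref{eq:stay}}

A trajectory that takes a shortest path to a maximizer of $\psi_N$ and then stays there
has $H_N\ge NZ_N$. Hence $U_N\ge\rho^Ne^{NZ_N}$, and with $b:=1-\log\rho$ we get
\begin{equation*}
	\bP_N\big(H_N<N(Z_N-b)\big) \,\le\, e^{-N}\,.
\end{equation*}
Consider then any trajectory with $H_N\ge N(Z_N-b)$, and let $x$ be its peak. We have
$\xi(x)\ge H_N/N\ge Z_N-b$, so $x$ is high by (i).

Set aside the $|x|$ times at which $|S_i|$ first takes the values $1,2,\dots,|x|$. The
corresponding sites are distinct. By H\"older's inequality and (ii), they contribute to
$H_N$ at most
\begin{equation*}
	R \,:=\, N^{1-1/q}\,N^{a+\eps} \,=\, N^{1+a+\eps-2\delta}\,.
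\end{equation*}
Among the other $N-|x|$ times, let $m$ be the number spent at $x$, so that
$m\le\min\{\ell_N(x),N-|x|\}$. At the remaining ones, $\xi(S_i)\le(1-\theta)\xi(x)$ by
(iii). Since $(N-|x|)\,\xi(x)\le NZ_N$, we obtain
\begin{equation*}
	N(Z_N-b) \,\le\, H_N \,\le\, R \,+\, (1-\theta)\,NZ_N \,+\, \theta\,m\,\xi(x)\,.
\end{equation*}
As $a>2\delta$, we have $bN\le R$ for large $N$, and so $m\,\xi(x)\ge NZ_N-2R/\theta$.
Finally, $2R/\theta=\eta_NN^{1+a-\eps}\le\eta_NNZ_N$ by (i). This gives \eqref{eq:stay}.

\subsection{Step 2: a high peak is the endpoint}\label{sec:step2}

For $1\le k<N$, let $\cE_k$ be the event that the peak is high and that its last visit
up to time $N$ occurs at time $N-k$. Condition on an initial segment
$(S_0,\dots,S_{N-k})$ compatible with $\cE_k$, and put $x:=S_{N-k}$. Under $\bP_N$, a
continuation has weight proportional to its $\p$-probability times
$\exp\big(\sum_{i=N-k+1}^N\xi(S_i)\big)$. By (iii), the continuations in $\cE_k$ have
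total weight at most $e^{k(1-\theta)\xi(x)}$. Staying at $x$ has weight at least
$\rho^ke^{k\xi(x)}$. Since $\theta\,\xi(x)\ge\frac12N^{a-\eps-\delta}$, it follows that
\begin{equation*}
	\sum_{k=1}^{N-1}\bP_N(\cE_k) \,\le\,
	\sum_{k\ge1}\Big(\rho^{-1}\exp\big(-\tfrac12N^{a-\eps-\delta}\big)\Big)^k
	\,\longrightarrow\, 0\,.
\end{equation*}
Together with Step~1, this proves Proposition~\ref{th:good}.\qed

\section{Almost sure localization at one point}\label{sec:loc}

\subsection{Proof of \eqref{eq:1point}}

Let $S,S'$ be independent with law $\bP_N$, with local times $\ell_N,\ell'_N$, and set
\begin{equation*}
	D_N \,:=\, \sum_{x\in\cB_N}\xi(x)\,\big(\ell_N(x)-\ell'_N(x)\big)^2\,.
\end{equation*}
Suppose that $S,S'\in\cG_N$ and $S_N\ne S'_N$. By symmetry we may assume that $x:=S_N$
satisfies $\xi(x)>\xi(S'_N)$. Since $S'_N$ is the peak of $S'$, we have $\ell'_N(x)=0$.
By \eqref{eq:stay} and Lemma~\ref{th:env}\,(i),\,(ii), eventually $\bbP$-a.s.\ every
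such pair satisfies
\begin{equation*}
	D_N \,\ge\, \frac{\big(\ell_N(x)\,\xi(x)\big)^2}{\xi(x)}
	\,\ge\, \frac{\big(\tfrac12N^{1+a-\eps}\big)^2}{N^{a+\eps}} \,\ge\, N^{2+\eps}\,,
\end{equation*}
because $a>4\eps$. As $p_N(\rw_N)\ge\sum_xp_N(x)^2=\bP_N^{\otimes2}(S_N=S'_N)$, Markov's
inequality yields
\begin{equation*}
	1-p_N(\rw_N) \,\le\, 2\,\bP_N(\cG_N^c) \,+\, N^{-2-\eps}\,\bE_N^{\otimes2}[D_N]\,.
\end{equation*}
The first term tends to zero almost surely, by Proposition~\ref{th:good}. The quantity
$\bE_N^{\otimes2}[D_N]$ is twice the sum in \eqref{eq:var}, so the second term has
$\bbP$-expectation at most $2\alpha N^{-1-\eps}$. This is summable in $N$, hence the
second term also tends to zero almost surely.\qed

\subsection{Proof of \eqref{eq:weak}}

By \eqref{eq:1point} and Proposition~\ref{th:good}, eventually $\bbP$-a.s.\ some
trajectory in $\cG_N$ ends at $\rw_N$. Then \eqref{eq:stay} gives
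\begin{equation}\label{eq:near}
	\psi_N(\rw_N) \,\ge\, (1-\eta_N)\,Z_N\,, \qquad \text{eventually $\bbP$-a.s.}
\end{equation}
Let $A\subseteq\R^d$ be a product of intervals or the complement of one, and set
\begin{equation*}
	\mu(A):=\int_{A\cap\{|y|\le1\}}(1-|y|)^\alpha\,\dd y\,, \qquad
	Y_N(A):=N^{-a}\max_{x\in\cB_N\cap NA}\psi_N(x)\,,
\end{equation*}
with $\max\emptyset:=0$. For $t>0$ and large $N$, independence and convergence of
Riemann sums give
\begin{equation*}
	\bbP\big(Y_N(A)\le t\big) \,=\,
	\prod_{x\in\cB_N\cap NA}\bigg(1-\frac{(1-|x|/N)^\alpha}{t^\alpha N^d}\bigg)
	\,\longrightarrow\, e^{-\mu(A)/t^\alpha}\,.
\end{equation*}
Thus the independent variables $Y_N(A)$ and $Y_N(A^c)$ converge jointly in law to a pair
$(Y,Y')$ such that $Y^{-\alpha}$ and $(Y')^{-\alpha}$ are independent exponential
variables of rates $\mu(A)$ and $\mu(A^c)$. (A zero rate means that the corresponding
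limit $Y$ or $Y'$ is zero.)

If \eqref{eq:near} holds and $\rw_N/N\in A$, then $Y_N(A)\ge(1-\eta_N)\,Y_N(A^c)$. By the
portmanteau theorem,
\begin{equation*}
	\limsup_{N\to\infty}\bbP(\rw_N/N\in A) \,\le\, \bbP(Y\ge Y')
	\,=\, \frac{\mu(A)}{\mu(A)+\mu(A^c)} \,=\, c_\alpha\,\mu(A)\,.
\end{equation*}
The same bound for $A^c$ shows that $\bbP(\rw_N/N\in A)\to c_\alpha\,\mu(A)$. So the
distribution function of $\rw_N/N$ converges to that of $\rw$, and
Theorem~\ref{th:main} is proved.\qed

\appendix

\section{Identification of the localization point}\label{ap:two}

Let $z_N^{(1)}$ and $z_N^{(2)}$ be the sites of $\cB_N$ where $\psi_{N+1}$ takes its
largest and second largest values. These are the two sites of \cite{CCP}. The next
statement is Corollary~1.5 of that paper. Combined with \eqref{eq:1point}, it gives the
two-site theorem \cite[Theorem~1.4]{CCP}.

\begin{corollary}
We have $\bbP(\rw_N=z_N^{(1)})\to1$, and $\rw_N\in\{z_N^{(1)},z_N^{(2)}\}$ eventually
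$\bbP$-a.s.
\end{corollary}

\begin{proof}
For $k\in\{1,2\}$ and $n\le M\le6n$, let $\cT_k(n,M)$ be the event that, for some
$s\ge\frac12n^{a-\eps}$, at least $k+1$ sites of $\cB_M$ have their $\psi_M$-value in
$[s,(1+3\eta_n)s]$. The bound \eqref{eq:window} remains true with $\psi_M(x)$ in place of
$\xi(x)$. Conditioning on the smallest of the $k+1$ values and summing over the sites,
we get $\bbP(\cT_k(n,M))=O(n^{(k+1)\alpha\eps}\,\eta_n^k)$. Since
$4(\alpha+1)\eps=\delta$, this reads
\begin{equation*}
	\bbP(\cT_1(n,M))=O(n^{-\delta/2})\,, \qquad
	\bbP(\cT_2(n,M))=O(n^{-\delta-\alpha\eps})\,.
\end{equation*}

Let $n\le N<2n$ and $N<M\le N+2N^{1-\delta}$, with $N$ so large that $\eta_N\le\frac13$
and that Lemma~\ref{th:env} and \eqref{eq:near} apply. On $\cB_N$ we have
\begin{equation*}
	\psi_N \,\le\, \psi_{N+1} \,\le\, \psi_M \,\le\, \psi_N+2N^{-\delta}\xi
	\,\le\, (1+\eta_N)Z_N\,.
\end{equation*}
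If $\rw_N$ is not among the $k$ best sites for $\psi_{N+1}$, then by \eqref{eq:near} these
sites and $\rw_N$ all have their $\psi_M$-value in $[(1-\eta_N)Z_N,(1+\eta_N)Z_N]$.
Hence $\cT_k(n,M)$ occurs.

The first claim follows by taking $k=1$, $n=N$ and $M=N+1$. For the second, take $k=2$,
let $n$ be a power of two, and let $M$ be the first multiple of
$\lceil n^{1-\delta}\rceil$ exceeding $N$. For each $n$ there are $O(n^\delta)$ such
values of $M$, and the corresponding events have total probability $O(n^{-\alpha\eps})$.
The Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
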